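\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{tikz, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Unique products and products of two trees]{Square complexes and lattices in products of two trees without unique products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a group acting freely on a product of two trees need not have the unique product
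property. Our example is the fundamental group of a nonpositively curved square complex with one
vertex and four squares. It is an amalgam of two free groups, and it is virtually a direct product
of two free groups. Two is therefore the least dimension of a CAT(0) cube complex on which a group
without unique products can act freely. We also construct a finitely presented torsion-free simple
lattice in a product of two trees that does not have unique products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group has \emph{unique products} if, whenever $A$ and $B$ are nonempty finite subsets of it, some
element can be written in exactly one way as $ab$ with $a \in A$ and $b \in B$. The group algebras of
such a group have no zero divisors and only trivial units, so the property is the classical route to
Kaplansky's conjectures. Left-orderable groups have unique products, and so do the diffuse groups of
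Bowditch \cite{Bowditch}.

Rips and Segev found the first torsion-free groups without unique products in \cite{RS}, and
Promislow showed in \cite{Promislow} that the three-dimensional Hantzsche--Wendt group is another.
It was in Promislow's group that Gardam later disproved the unit conjecture \cite{Gardam}. Further
examples appear in \cite{Carter, Steenbock, NS, DLNV, Dietzel, LM}, and the search for
counterexamples to Kaplansky's conjectures among CAT(0) groups is pursued in \cite{GM}.

Several of these examples are nonpositively curved. Promislow's group acts freely on a product of
three lines. Martin and Steenbock \cite{MS} showed that many Rips--Segev groups act geometrically on
CAT(0) cube complexes. Gardam found a torsion-free $\widetilde{A}_2$-lattice without unique products
(see \cite{MiS}); this group is two-dimensional, but it has property~(T), and so fixes a point in any
action on a finite-dimensional CAT(0) cube complex \cite{NR}. On the other hand, a group acting
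freely on a single tree is free, and has unique products. This leaves the groups acting freely on
CAT(0) square complexes, and in particular the torsion-free lattices in products of two trees
studied by Wise \cite{Wise} and by Burger and Mozes \cite{BM2}. As far as we know, it has been open
whether all such groups have unique products.

In this paper we show that they do not. We first prove that a group fails to have unique products as
soon as two of its elements satisfy a suitable pair of positive relations. We then find such elements
in a fibre product $\Gamma$ of two copies of $\ZZ/4\ZZ * \ZZ/2\ZZ$, and identify $\Gamma$ with the
fundamental group of a complex with four squares:
\begin{equation}\label{eq:presentation}
    \Gamma \cong \langle x,y,u,v \mid xyx = v,\ uyu = v,\ yx\inv y = u,\ vxvu = 1\rangle.
\end{equation}
The universal cover of this complex is a product of two $4$-regular trees
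(Theorem~\ref{thm:main}). It follows that unique products can fail in an amalgam of two finitely
generated free groups, and in a torsion-free finite extension of a direct product of two free groups.
All of the calculations are short enough to do by hand.

We go on to embed $\Gamma$ in a finitely presented simple group that acts freely and cocompactly on
a product of two trees (Theorem~\ref{thm:simple}). So for lattices in products of two trees, unique
products cannot in general be recovered by passing to a subgroup of finite index. In the last section
we show that four squares is the least possible number for a one-vertex quotient of a product of
trees, and comment on the group algebras of $\Gamma$. We do not decide whether these contain
nontrivial units.

\section{Background}\label{sec:background}

We write $\F_n$ for the free group of rank $n$ and $\Sym(E)$ for the symmetric group of a set $E$.
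If $A$ and $B$ are subsets of a group, a \emph{unique product} for $(A,B)$ is an element with exactly
one preimage under the multiplication map on $A \times B$. A group containing a subgroup without
unique products does not have unique products.

A product $T_1 \times T_2$ of simplicial trees is a CAT(0) square complex. We call an edge
\emph{horizontal} if it lies in some $T_1 \times \{z\}$, and \emph{vertical} otherwise. Our actions
on $T_1 \times T_2$ are always products of simplicial actions on the two factors, and an action is
\emph{free} if no element other than the identity fixes a point. The quotient by a free action is a
nonpositively curved square complex whose fundamental group is the acting group.

We use the following facts about the free product $\Delta = \ZZ/4\ZZ * \ZZ/2\ZZ$ (see \cite{Serre}).
Every element of finite order in $\Delta$ is conjugate into one of the two free factors. The
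Bass--Serre tree $T$ of $\Delta$ has vertices of two \emph{types}, of valencies $4$ and $2$, whose
stabilizers have orders $4$ and $2$ respectively. The group $\Delta$ acts transitively on the vertices
of each type, and simply transitively on the edges. Forgetting the vertices of valency $2$ turns $T$
into a $4$-regular tree $\overline{T}$. Since $\Delta$ has Euler characteristic $-1/4$, a torsion-free
subgroup of index $n$ in $\Delta$ is free of rank $1 + n/4$.

The \emph{finite residual} $G^{(\infty)}$ of a group $G$ is the intersection of its subgroups of
finite index. It is a normal subgroup, and every homomorphism $G \to K$ carries $G^{(\infty)}$ into
$K^{(\infty)}$.

\section{Positive relations and unique products}\label{sec:criterion}

By a \emph{positive word} in $g$ and $h$ we mean a nonempty product of copies of $g$ and $h$, with no
inverses. The following criterion is our tool for ruling out unique products.

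\begin{prop}\label{prop:criterion}
Let $G$ be a group, and let $x,y \in G$ satisfy $y \ne 1$ and $x \ne y$. Suppose that some positive
word in $x$ and $y$ is trivial in $G$, and that some positive word in $yx\inv y$ and $y$ is trivial in
$G$. Then $G$ does not have unique products.
\end{prop}
\begin{proof}
Put $a = y$ and $b = y\inv x$. Then $a \ne 1$ and $b \ne 1$, and we have $x = ab$ and
$yx\inv y = ab\inv$.

Substituting into the first word gives a relation $\ell_1 \ell_2 \cdots \ell_n = 1$ in which each
$\ell_i$ is one of the letters $a, b$, and each $b$ is immediately preceded by an $a$. Read the
subscripts modulo $n$. Since $\ell_1 = a$, no two cyclically consecutive letters are both $b$. Let
\[
    A = \{\ell_1 \cdots \ell_i : 1 \le i \le n\} \subseteq G.
\]
If $g = \ell_1 \cdots \ell_i$, then $g\ell_{i+1}$ and $g\ell_i\inv$ both belong to $A$; for $i = n$
and $i = 1$ this uses the relation. So for each $g \in A$, the set $\{\ell : g\ell \in A\}$ contains
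one of
\begin{equation}\label{eq:labels A}
    \{a, a\inv\}, \qquad \{b, a\inv\}, \qquad \{a, b\inv\}.
\end{equation}
The same argument, applied to the second word with $b\inv$ in place of $b$, produces a nonempty finite
set $C$ such that for each $h \in C$ the set $\{\ell : h\ell \in C\}$ contains one of
\begin{equation}\label{eq:labels C}
    \{a, a\inv\}, \qquad \{b\inv, a\inv\}, \qquad \{a, b\}.
\end{equation}
Each set in~\eqref{eq:labels A} meets each set in~\eqref{eq:labels C}. Hence, given $g \in A$ and
$h \in C$, there exists $\ell \in \{a^{\pm1}, b^{\pm1}\}$ with $g\ell \in A$ and $h\ell \in C$. Now
\[
    g h\inv = (g\ell)(h\ell)\inv \quad\text{and}\quad g\ell \ne g,
\]
so there is no unique product for $(A, C\inv)$.
\end{proof}

\begin{rmk}
Building $A$ from segments labelled by $a$ whose ends are joined by edges labelled by $b$ is the idea
of Rips and Segev \cite{RS} (see also \cite{Steenbock}). Their second set is $\{1,a,b,ab\}$, which
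forces the first to carry a graph with many cycles. Allowing both sets to be large reduces the
requirement to two relations. Pairs of labelled graphs also underlie the recent construction
in \cite{OAI}, and other local conditions that exclude unique products are given in
\cite[Section~9]{LM}.
\end{rmk}

\section{A lattice with four squares}\label{sec:lattice}

This section is devoted to the following result.

\begin{thm}\label{thm:main}
The group with presentation~\eqref{eq:presentation} is torsion-free, and it acts freely on a product
of two $4$-regular trees and transitively on the vertices. It does not have unique products.
\end{thm}

We construct the group as a fibre product, in the manner of Beauville's surfaces \cite{Beauville},
and recover the presentation from the quotient complex afterwards.

\begin{defn}\label{def:Gamma}
Let
\[
    \Delta_1 = \langle x_1, y_1 \mid x_1^4 = (x_1\inv y_1)^2 = 1\rangle
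    \quad\text{and}\quad
    \Delta_2 = \langle x_2, y_2 \mid y_2^4 = (x_2 y_2)^2 = 1\rangle.
\]
We define $\Gamma$ to be the subgroup of $\Delta_1 \times \Delta_2$ generated by $x = (x_1, x_2)$ and
$y = (y_1, y_2)$.
\end{defn}

\begin{notn}
Put $s = x_1\inv y_1$ and $t = x_2 y_2$. Then $\Delta_1 = \langle x_1\rangle * \langle s\rangle$ and
$\Delta_2 = \langle y_2\rangle * \langle t\rangle$ are both copies of $\ZZ/4\ZZ * \ZZ/2\ZZ$. We
write $T_1$ and $T_2$ for their Bass--Serre trees, $o_1 \in T_1$ for the vertex fixed by $x_1$, and
$o_2 \in T_2$ for the vertex fixed by $y_2$. Let $o = (o_1, o_2)$, and let $u = yx\inv y$ and
$v = xyx$. Using $y_1 = x_1 s$ and $x_2 = t y_2\inv$, we find that
\begin{equation}\label{eq:coordinates}
\begin{aligned}
    x &= (x_1,\ t y_2\inv), \qquad & u &= (x_1,\ y_2^2 t y_2),\\
    y &= (x_1 s,\ y_2), \qquad & v &= (x_1^2 s x_1,\ y_2\inv).
\end{aligned}
\end{equation}
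\end{notn}

\subsection{The two relations}

Consider the positive word
\[
    w(g,h) = \prod_{i=0}^{3} h^i\, g\, (g^2 h)^i\, g,
\]
in which the factors are multiplied from left to right in increasing order of $i$.

\begin{lem}\label{lem:word}
Let $g$ and $h$ be elements of a group. Then $w(g,h) = 1$ in each of the following two cases:
\begin{enumerate}
\item $g^4 = (g\inv h)^2 = 1$;
\item $h^4 = (gh)^2 = 1$.
\end{enumerate}
\end{lem}
\begin{proof}
In case~(1) we have $h g (g^2 h) = h g\inv h = g$. By induction, $h^i g (g^2 h)^i = g$ for all
$i \ge 0$. So each factor of $w(g,h)$ equals $g^2$, and $w(g,h) = g^8 = 1$.

In case~(2) we have $gh = h\inv g\inv$, and so $g^2 h = g h\inv g\inv$. In particular
$(g^2h)^4 = 1$. The $i$th factor of $w(g,h)$ is
\[
    h^i g\, (g h^{-i} g\inv)\, g = h^i g^2 h^{-i},
\]
and therefore
\[
    w(g,h) = \prod_{i=0}^3 h^i g^2 h^{-i} = (g^2 h)^4 h^{-4} = 1.\qedhere
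\]
\end{proof}

\begin{cor}\label{cor:nonUP}
We have $w(x,y) = w(u,y) = 1$ in $\Gamma$, and $\Gamma$ does not have unique products.
\end{cor}
\begin{proof}
By~\eqref{eq:coordinates}, the pairs $(x,y)$ and $(u,y)$ both project to $(x_1, y_1)$ in $\Delta_1$,
and this pair satisfies Lemma~\ref{lem:word}(1). In $\Delta_2$ they project to $(x_2, y_2)$ and
$(y_2^2 t y_2, y_2)$. Both of these satisfy Lemma~\ref{lem:word}(2), because $x_2 y_2 = t$, and
$(y_2^2 t y_2) y_2 = y_2^2 t y_2^{-2}$ is a conjugate of $t$. This gives the two relations. Since
$y_2 \ne 1$ and $s \ne 1$, we have $y \ne 1$ and $x \ne y$. So Proposition~\ref{prop:criterion}
applies.
\end{proof}

\begin{rmk}
The word $w(g,h)$ contains $g$ twenty times and $h$ twelve times. So the two sets produced by the
proof of Proposition~\ref{prop:criterion} have at most $52$ elements each.
\end{rmk}

\subsection{The fibre product}

Let $D = \langle \rho, \tau \mid \rho^4 = \tau^2 = (\rho\tau)^2 = 1\rangle$ be the dihedral group of
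order $8$. Let $Q$ be the subgroup of $\ZZ/4\ZZ \times D$ generated by $(1, \rho)$ and $(1, \tau)$;
the first coordinate is written additively. These two elements satisfy the defining relations of both
$\Delta_1$ and $\Delta_2$. So for $i = 1,2$ there is a surjection $\theta_i : \Delta_i \to Q$ with
$\theta_i(x_i) = (1,\rho)$ and $\theta_i(y_i) = (1,\tau)$.

\begin{lem}\label{lem:fibre}
The group $Q$ has order $16$, and
\[
    \Gamma = \{(g_1, g_2) \in \Delta_1 \times \Delta_2 : \theta_1(g_1) = \theta_2(g_2)\}.
\]
In particular, $\Gamma$ has index $16$ in $\Delta_1 \times \Delta_2$.
\end{lem}
\begin{proof}
Let $F$ be the free group on $\xi$ and $\eta$. For $i = 1,2$, let $M_i$ be the kernel of the
surjection $F \to \Delta_i$ taking $\xi$ to $x_i$ and $\eta$ to $y_i$. Then $F/M_1M_2$ maps onto $Q$.
The group $Q$ projects onto $D$, and the kernel of the projection contains $(1,\tau)^2 = (2,1)$, so
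$|Q| \ge 16$.

Now calculate in $F/M_1M_2$. The element $\zeta = \xi\inv\eta$ satisfies $\zeta^2 = 1$, so
$\xi = \eta\zeta$. The relation $(\xi\eta)^2 = 1$ then gives $\zeta\eta^2\zeta = \eta^{-2} = \eta^2$,
and hence $\eta^2$ is central. The quotient by $\langle\eta^2\rangle$ is generated by $\eta$ and
$\zeta$, which there satisfy $\eta^2 = \zeta^2 = (\eta\zeta)^4 = 1$, so it has order at most $8$. Thus
$|F/M_1M_2| \le 16$, and it follows that $F/M_1M_2 \to Q$ is an isomorphism.

The generators of $\Gamma$ satisfy $\theta_1(g_1) = \theta_2(g_2)$, so all of its elements do.
Conversely, suppose that $\theta_1(g_1) = \theta_2(g_2)$, and choose $\omega_i \in F$ mapping to
$g_i$. By the preceding paragraph there exist $m_i \in M_i$ with $\omega_1 m_1 = \omega_2 m_2$. This
element of $F$ maps to $(g_1, g_2)$, so $(g_1, g_2) \in \Gamma$.
\end{proof}

\begin{lem}\label{lem:torsion-free}
The group $\Gamma$ is torsion-free.
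\end{lem}
\begin{proof}
Each nontrivial element of finite order in $\Delta_1$ is conjugate to one of $x_1$, $x_1^2$, $x_1^3$,
$s$. Their images under $\theta_1$ are
\begin{equation}\label{eq:torsion 1}
    (1,\rho), \quad (2,\rho^2), \quad (3,\rho^3), \quad (0,\rho\inv\tau).
\end{equation}
Each nontrivial element of finite order in $\Delta_2$ is conjugate to one of $y_2$, $y_2^2$, $y_2^3$,
$t$. Their images under $\theta_2$ are
\begin{equation}\label{eq:torsion 2}
    (1,\tau), \quad (2,1), \quad (3,\tau), \quad (2,\rho\tau).
\end{equation}
Neither list contains the identity. Conjugation preserves the first coordinate, and it cannot take a
nontrivial power of $\rho$ to $1$, $\tau$ or $\rho\tau$. So no element of~\eqref{eq:torsion 1} is
conjugate to an element of~\eqref{eq:torsion 2}.

Suppose that $(g_1, g_2) \in \Gamma$ has finite order, and let $q = \theta_1(g_1) = \theta_2(g_2)$. If
$q \ne 1$, then $g_1$ and $g_2$ are both nontrivial, so $q$ is conjugate to an element of each list.
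This is impossible, so $q = 1$. Since neither list contains the identity, $g_1 = 1$ and $g_2 = 1$.
\end{proof}

\subsection{The square complex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Corollary~\ref{cor:nonUP} and Lemma~\ref{lem:torsion-free}, it remains to describe the
action of $\Gamma$ on $\overline{T}_1 \times \overline{T}_2$ and to verify the presentation.

Point stabilizers in $\Delta_1 \times \Delta_2$ are finite and $\Gamma$ is torsion-free, so $\Gamma$
acts freely. The group $\Delta_1 \times \Delta_2$ is transitive on the vertices of
$\overline{T}_1 \times \overline{T}_2$, with stabilizers of order $16$. Since $\Gamma$ has index $16$,
it too is transitive on the vertices. Each vertex meets $8$ edges and $16$ squares, so the quotient
complex has one vertex, four edges and four squares.

The neighbours of $o_1$ in $\overline{T}_1$ are the vertices $x_1^j s o_1$, and the neighbours of
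$o_2$ in $\overline{T}_2$ are the vertices $y_2^j t o_2$, where $0 \le j \le 3$. By
\eqref{eq:coordinates}, the elements $y\inv, y, v, v\inv$ take $o$ to $(x_1^j s o_1, o_2)$ for
$j = 0,1,2,3$ respectively, and the elements $x, x\inv, u, u\inv$ take $o$ to $(o_1, y_2^j t o_2)$ for
$j = 0,1,2,3$ respectively. So the $1$-skeleton of $\overline{T}_1 \times \overline{T}_2$ is the Cayley
graph of $\Gamma$ with respect to $x,y,u,v$. The horizontal edges are labelled by $y$ and $v$, and the
vertical edges by $x$ and $u$.

The first and third relations in~\eqref{eq:presentation} are the definitions of $v$ and $u$. For the
other two we use~\eqref{eq:coordinates}:
\begin{align*}
    uyu &= \big(x_1^2 s x_1,\ y_2^2 t y_2^4 t y_2\big) = (x_1^2 s x_1,\ y_2\inv) = v,\\
    vxvu &= \big(x_1^2 s x_1^4 s x_1^2,\ y_2\inv t y_2^{-2} y_2^2 t y_2\big) = (1,1).
\end{align*}
Each of the four relations describes a closed path of length four whose edges are alternately
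horizontal and vertical, and such a path bounds a square. No two of the relations involve the same set
of generators, so these squares have distinct images in the quotient:
\[
\begin{tikzpicture}[scale=1.6]
\begin{scope}
    \draw[-latex, blue] (0,0)--(1,0) node[pos=0.5, below, black] {$y$};
    \draw[-latex, blue] (0,1)--(1,1) node[pos=0.5, above, black] {$v$};
    \draw[-latex, red, dashed] (0,1)--(0,0) node[pos=0.5, left, black] {$x$};
    \draw[-latex, red, dashed] (1,0)--(1,1) node[pos=0.5, right, black] {$x$};
\end{scope}
\begin{scope}[xshift=2cm]
    \draw[-latex, blue] (0,0)--(1,0) node[pos=0.5, below, black] {$y$};
    \draw[-latex, blue] (0,1)--(1,1) node[pos=0.5, above, black] {$v$};
    \draw[-latex, red, dashed] (0,1)--(0,0) node[pos=0.5, left, black] {$u$};
    \draw[-latex, red, dashed] (1,0)--(1,1) node[pos=0.5, right, black] {$u$};
\end{scope}
\begin{scope}[xshift=4cm]
    \draw[-latex, blue] (0,0)--(1,0) node[pos=0.5, below, black] {$y$};
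    \draw[-latex, blue] (1,1)--(0,1) node[pos=0.5, above, black] {$y$};
    \draw[-latex, red, dashed] (0,0)--(0,1) node[pos=0.5, left, black] {$u$};
    \draw[-latex, red, dashed] (1,1)--(1,0) node[pos=0.5, right, black] {$x$};
\end{scope}
\begin{scope}[xshift=6cm]
    \draw[-latex, blue] (0,0)--(1,0) node[pos=0.5, below, black] {$v$};
    \draw[-latex, blue] (1,1)--(0,1) node[pos=0.5, above, black] {$v$};
    \draw[-latex, red, dashed] (0,1)--(0,0) node[pos=0.5, left, black] {$u$};
    \draw[-latex, red, dashed] (1,0)--(1,1) node[pos=0.5, right, black] {$x$};
\end{scope}
\end{tikzpicture}
\]
The quotient is therefore the presentation complex of~\eqref{eq:presentation}, and its fundamental
group is $\Gamma$.
\end{proof}

\begin{rmk}
Groups acting freely on a product of two $4$-regular trees, and transitively on the vertices, were
enumerated by Kimberley and Robertson \cite{KR}. So we make no claim that the complex itself is new.
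\end{rmk}

\begin{cor}\label{cor:amalgam}
There is a torsion-free group without unique products that contains $\F_5 \times \F_5$ with index $16$
and splits as an amalgam $\F_2 *_{\F_5} \F_3$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:fibre}, the group $\ker\theta_1 \times \ker\theta_2$ has index $16$ in $\Gamma$.
Each $\ker\theta_i$ is torsion-free of index $16$ in $\Delta_i$, and so is free of rank $5$.

Since $\Gamma$ projects onto $\Delta_1$, it acts on $T_1$ with an edge as fundamental domain. It is
thus the amalgam of the preimages of $\langle x_1\rangle$ and $\langle s\rangle$ over the preimage of
the trivial group. As $\Gamma$ is torsion-free, these three preimages project injectively to
$\Delta_2$. By Lemma~\ref{lem:fibre} and~\eqref{eq:torsion 1}, their images have indices $4$, $8$ and
$16$, so they are free of ranks $2$, $3$ and $5$.
\end{proof}

From now on we restore the vertices of valency $2$, and write
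$X = \Gamma\backslash(T_1 \times T_2)$. The \emph{type} of a vertex of $T_1 \times T_2$ is the pair
consisting of the types of its coordinates, and $\Gamma$ preserves types. The complex $X$ shows that
the higher-rank graphs of \cite{KP} differ from directed graphs, whose fundamental groups are free,
already in rank two.

\begin{cor}
There is a finite connected $2$-graph whose fundamental group is torsion-free and does not have unique
products.
\end{cor}
\begin{proof}
Orient each edge of $T_1$ and of $T_2$ towards its endpoint of valency $2$. This orients the edges of
$X$. Each directed path in $X$ consisting of one horizontal and one vertical edge lies in exactly one
square, and the other two sides of that square form a directed path with the same endpoints and the
directions in the opposite order. By \cite[Section~6]{KP}, these squares are the factorization rules
of a $2$-graph $\Lambda$. Its topological realization is $X$, so
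$\pi_1(\Lambda) \cong \pi_1(X) \cong \Gamma$ by \cite[Corollary~4.5]{KKQS}.
\end{proof}

\section{Simple lattices}\label{sec:simple}

The subgroup $\F_5 \times \F_5$ of $\Gamma$ is left-orderable, and so has unique products. We now show
that other lattices have no such subgroup of finite index.

\begin{thm}\label{thm:simple}
There is a finitely presented torsion-free simple group that acts freely and cocompactly on a product
of two regular trees and does not have unique products.
\end{thm}

We follow the strategy of Burger and Mozes \cite{BM2}, which is to enlarge a square complex until its
local actions are highly transitive, in the form given to it by Lazarovich, Levcovitz and Margolis
\cite{LLM}. An embedding of $\Gamma$ in a virtually simple lattice would not be enough: we must make
sure that $\Gamma$ lands in the simple subgroup.

Let $H$ and $V$ be disjoint finite sets. A \emph{block} is a subset of $H \times V$ of the form
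$\{e,e'\} \times \{f,f'\}$, where $e = e'$ and $f = f'$ are allowed. A \emph{structure set} on $(H,V)$
is a partition $\Ss$ of $H \times V$ into blocks. Let $G(\Ss)$ be the group generated by $H \sqcup V$,
subject to the relations that each generator has square $1$ and that
\[
    e f e' f' = 1 \quad\text{whenever } \{e,e'\} \times \{f,f'\} \in \Ss.
\]
Let $G(\Ss)^+$ be the subgroup of index $4$ consisting of the words with an even number of letters
from $H$ and an even number from $V$. Each $f \in V$ determines a permutation $\beta_f$ of $H$, given
by $\beta_f(e) = e'$ if $\{e,e'\} \times \{f,f'\} \in \Ss$. Likewise each $e \in H$ determines a
permutation $\alpha_e$ of $V$.

We need the following three results.

\begin{enumerate}
\item[(A)] \cite[Section~2]{LLM} The Cayley graph of $G(\Ss)$ is the $1$-skeleton of a product of
    regular trees of valencies $|H|$ and $|V|$, in which $H$ labels the horizontal edges and $V$ the
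    vertical edges. The local actions on the two trees are generated by the $\beta_f$ and by the
    $\alpha_e$ respectively. The subgroup $G(\Ss)^+$ is torsion-free.

\item[(B)] (Burger and Mozes \cite{BM1, BM2}; see \cite[Section~2.3]{LLM}.) Suppose that
    $|H|, |V| \ge 6$, that both local actions contain the alternating group, and that $G(\Ss)$ is not
    residually finite. Then $G(\Ss)^{(\infty)}$ is simple and has finite index in $G(\Ss)$.

\item[(C)] (Radu \cite[Theorem~5.5]{Radu}; see \cite[Section~4]{LLM}.) There is a structure set $\Rr$
    on a pair $(H_\Rr, V_\Rr)$ with $|H_\Rr| = 4$ and $|V_\Rr| = 5$ such that
    $G(\Rr)^{(\infty)} = G(\Rr)^+$.
\end{enumerate}

In~(B), the irreducibility hypothesis of Burger and Mozes is automatic, because a group that is
virtually a product of free groups is residually finite.

Let $H_X$ and $V_X$ be the sets of unoriented horizontal and vertical edges of $X$. Each square of $X$
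determines a block in $H_X \times V_X$, namely the product of its set of horizontal sides and its set
of vertical sides. We call these the \emph{blocks of $X$}.

\begin{lem}\label{lem:embedding}
The blocks of distinct squares of $X$ are disjoint. There exist distinct $e_1, e_2 \in H_X$ and
distinct $f_1, f_2 \in V_X$ with the following property: if $H \supseteq H_X$ and $V \supseteq V_X$,
and if $\Ss$ is a structure set on $(H,V)$ containing the blocks of $X$, then there is an injective
homomorphism $\varphi : \Gamma \to G(\Ss)$ with $\varphi(y) = e_1e_2$ and $\varphi(x) = f_1f_2$.
\end{lem}
\begin{proof}
Label each edge of $T_1 \times T_2$ by its image in $X$. Suppose that squares $S$ and $S'$ of
$T_1 \times T_2$ each have a side labelled $e \in H_X$ and a side labelled $f \in V_X$. Let $z$ and
$z'$ be the corners at which these sides meet. The label $e$ determines the type of the second
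coordinate of these corners, and $f$ determines the type of the first, so $z$ and $z'$ have the same
type. Hence the element of $\Gamma$ matching the two sides labelled $e$ and the element matching the
two sides labelled $f$ both take $z$ to $z'$. The action is free, so these elements coincide, and $S$
and $S'$ have the same image in $X$. This proves the first statement.

Now fix $\Ss$. For $\gamma \in \Gamma$, let $\varphi(\gamma) \in G(\Ss)$ be the product of the labels
along an edge path from $o$ to $\gamma o$. The relations of $G(\Ss)$ show that this product is
unchanged by removing a backtrack or by pushing the path across a square. Since $T_1 \times T_2$ is
simply connected, $\varphi$ is well defined. It is a homomorphism because the labelling is
$\Gamma$-invariant.

Distinct edges with a common vertex have distinct labels, since an element of $\Gamma$ taking one to
the other preserves types and so fixes that vertex. Join $o$ to $\gamma o$ by a horizontal geodesic of
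length $m$ followed by a vertical geodesic of length $n$. Then $\varphi(\gamma)$ is a product of $m$
letters from $H$ followed by $n$ letters from $V$, with no two consecutive letters equal. By~(A), it
moves the base vertex through distance $m$ in the first tree and distance $n$ in the second. So
$\varphi(\gamma) = 1$ forces $\gamma o = o$, and hence $\gamma = 1$.

Finally, \eqref{eq:coordinates} shows that $o$ is joined to $yo$ by a horizontal geodesic of length
$2$, and to $xo$ by a vertical geodesic of length $2$. We take $e_1, e_2$ and $f_1, f_2$ to be their
labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Put $H_0 = H_X \sqcup H_\Rr$ and $V_0 = V_X \sqcup V_\Rr$. Adjoin five new letters to each:
\[
    H = H_0 \sqcup \{p_1, \dots, p_5\} \quad\text{and}\quad V = V_0 \sqcup \{q_1, \dots, q_5\}.
\]
Let $H' = H_0 \cup \{p_5\}$ and $V' = V_0 \cup \{q_5\}$. For $n \ge 3$ the group $\Sym(\ZZ/n\ZZ)$ is
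generated by three involutions, namely $i \mapsto -i$, $i \mapsto 1-i$ and the transposition $(0\ 1)$.
So we may choose involutions $\sigma_1, \sigma_2, \sigma_3$ generating $\Sym(H')$, and involutions
$\sigma'_1, \sigma'_2, \sigma'_3$ generating $\Sym(V')$. Choose also distinct $k_1, k_2 \in H_\Rr$,
distinct $l_1, l_2 \in V_\Rr$, distinct $c_1, c_2, c_3 \in H_X \sqcup H_\Rr$ and distinct
$d_1, d_2, d_3 \in V_X \sqcup V_\Rr$. Consider the following blocks, where $i \in \{1,2\}$ and
$j \in \{1,2,3\}$:
\begin{enumerate}
\item the blocks of $X$ and the blocks in $\Rr$;
\item $\{e_i, k_i\} \times \{q_5\}$ and $\{p_5\} \times \{f_i, l_i\}$;
\item $\{e, \sigma_j(e)\} \times \{q_j\}$ for $e \in H'$, and $\{p_j\} \times \{f, \sigma'_j(f)\}$ for
    $f \in V'$;
\item $\{p_j, c_j\} \times \{q_4\}$ and $\{p_4\} \times \{q_j, d_j\}$;
\item $\{p_4, p_5\} \times \{q_4, q_5\}$.
\end{enumerate}
Distinct blocks within any one family are disjoint. The first family lies in $H_0 \times V_0$, and the
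second in the rest of $(H' \times V') \setminus \{(p_5,q_5)\}$. The third lies outside $H' \times V'$
and avoids both $p_4$ and $q_4$. Every pair in the fourth involves $p_4$ or $q_4$, and the fourth is
disjoint from the fifth. So all of these blocks are mutually disjoint. Adding a singleton block for
each remaining pair, we obtain a structure set $\Ss$ on $(H,V)$. Let $G = G(\Ss)$.

We first compute the local actions. For $j \le 3$, the permutation $\beta_{q_j}$ agrees with
$\sigma_j$ on $H'$ and fixes $p_1, \dots, p_4$. So the group generated by the $\beta_f$ contains
$\Sym(H')$. It also contains
\[
    \beta_{q_4} = (p_1\ c_1)(p_2\ c_2)(p_3\ c_3)(p_4\ p_5).
\]
Fix $e \in H_0 \setminus \{c_1, c_2, c_3\}$. Conjugating the transpositions $(e\ c_j)$ and $(e\ p_5)$
by $\beta_{q_4}$ gives $(e\ p_1), \dots, (e\ p_4)$. Hence the $\beta_f$ generate $\Sym(H)$. In the same
way, the $\alpha_e$ generate $\Sym(V)$.

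Next let $\varphi : \Gamma \to G$ be the embedding of Lemma~\ref{lem:embedding}. Since
$\Rr \subseteq \Ss$, there is a homomorphism $G(\Rr) \to G$ that is the identity on generators. The
elements $k_1k_2$ and $l_1l_2$ lie in $G(\Rr)^+$, so~(C) implies that their images lie in
$G^{(\infty)}$. The second family of blocks gives $e_i = q_5 k_i q_5$ and $f_i = p_5 l_i p_5$, and
therefore
\[
    \varphi(y) = q_5 (k_1 k_2) q_5\inv \quad\text{and}\quad \varphi(x) = p_5 (l_1 l_2) p_5\inv.
\]
As $G^{(\infty)}$ is normal and $x, y$ generate $\Gamma$, we obtain
$\varphi(\Gamma) \subseteq G^{(\infty)}$.

In particular $G$ is not residually finite, so~(B) shows that $G^{(\infty)}$ is simple and has finite
index in $G$. It is therefore finitely presented, and it acts cocompactly on the product of trees
in~(A). It is contained in $G^+$, so it is torsion-free, and since point stabilizers in $G$ are finite
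it acts freely. It contains a copy of $\Gamma$, so it does not have unique products.
\end{proof}

\begin{rmk}
By \cite{Bowditch}, neither $\Gamma$ nor the simple group of Theorem~\ref{thm:simple} is diffuse or
left-orderable.
\end{rmk}

\section{Smaller complexes and group algebras}\label{sec:smaller}

Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups
maps onto $\ZZ$. Locally indicable groups are left-orderable \cite{BH}, and so have unique products.
The following standard argument shows that the example of Section~\ref{sec:lattice} cannot be made
smaller.

\begin{prop}
Let $G$ act freely on a product of two locally finite regular trees of valency at least $2$, and
transitively on the vertices. If the quotient has fewer than four squares, then $G$ has unique
products.
\end{prop}
\begin{proof}
If the quotient has $m$ horizontal edges and $n$ vertical edges, then the trees have valencies $2m$
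and $2n$, and there are $mn$ squares. So one of the trees is a line. Subdivide the other tree so that
$G$ acts on it without inversions. The stabilizers of its vertices and edges act freely on the line,
so each is trivial or infinite cyclic.

A nontrivial finitely generated subgroup $K$ of $G$ is thus the fundamental group of a finite graph of
groups, each of which is trivial or infinite cyclic. If the graph contains a cycle, then $K$ maps onto
$\ZZ$. If not, the vertices and edges with infinite groups form a nonempty forest, which has more
vertices than edges. The Mayer--Vietoris sequence then gives $H_1(K;\QQ) \ne 0$, so again $K$ maps onto
$\ZZ$. Hence $G$ is locally indicable.
\end{proof}

\begin{rmk}
Let $k$ be a field. Fisher and S\'anchez-Peralta \cite{FS} proved that the group algebra over $k$ of a
torsion-free virtually compact special group embeds in a division ring. This applies to $\Gamma$ by
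Corollary~\ref{cor:amalgam}, so $k\Gamma$ has no zero divisors. In this respect $\Gamma$ resembles
Promislow's group. However, $\Gamma$ has cohomological dimension two and so cannot contain that group,
and the units of \cite{Gardam} are not available. We do not know whether $k\Gamma$ has nontrivial
units.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, \emph{Complex algebraic surfaces}, 2nd ed., London Math. Soc.
Student Texts 34, Cambridge Univ. Press, 1996.

\bibitem{Bowditch} B. H. Bowditch, \emph{A variation on the unique product property}, J. London Math.
Soc. (2) \textbf{62} (2000), 813--826.

\bibitem{BM1} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 113--150.

\bibitem{BM2} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes
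\'Etudes Sci. \textbf{92} (2000), 151--194.

\bibitem{BH} R. G. Burns and V. W. D. Hale, \emph{A note on group rings of certain torsion-free
groups}, Canad. Math. Bull. \textbf{15} (1972), 441--445.

\bibitem{Carter} W. Carter, \emph{New examples of torsion-free non-unique product groups}, J. Group
Theory \textbf{17} (2014), 445--464.

\bibitem{DLNV} H. Dietrich, M. Lee, A. Nies and M. Vinyals, \emph{On the trivial units property and
the unique product property}, arXiv:2603.22640.

\bibitem{Dietzel} C. Dietzel, \emph{Structure groups of solutions to the Yang--Baxter equation without
the unique product property}, arXiv:2611.36590.

\bibitem{FS} S. P. Fisher and P. S\'anchez-Peralta, \emph{Division rings for group algebras of
virtually compact special groups and $3$-manifold groups}, arXiv:2303.08165.

\bibitem{Gardam} G. Gardam, \emph{A counterexample to the unit conjecture for group rings}, Ann. of
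Math. (2) \textbf{194} (2021), 967--979.

\bibitem{GM} M. Garg and I. Mineyev, \emph{On zero-divisors and units in group rings of torsion-free
CAT(0) groups}, arXiv:2501.07646.

\bibitem{KKQS} S. Kaliszewski, A. Kumjian, J. Quigg and A. Sims, \emph{Topological realizations and
fundamental groups of higher-rank graphs}, Proc. Edinb. Math. Soc. (2) \textbf{59} (2016), 143--168.

\bibitem{KR} J. S. Kimberley and G. Robertson, \emph{Groups acting on products of trees, tiling
systems and analytic $K$-theory}, New York J. Math. \textbf{8} (2002), 111--131.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math.
\textbf{6} (2000), 1--20.

\bibitem{LLM} N. Lazarovich, I. Levcovitz and A. Margolis, \emph{Counting lattices in products of
trees}, Comment. Math. Helv. \textbf{98} (2023); arXiv:2202.00378.

\bibitem{LM} W. Lee and A. Miasnikov, \emph{Exotic torsion-free hyperbolic groups from a new model of
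random groups I: Kaplansky's conjectures, non-soficity and non-residual finiteness},
arXiv:2612.02155.

\bibitem{MS} A. Martin and M. Steenbock, \emph{A combination theorem for cubulation in small
cancellation theory over free products}, Ann. Inst. Fourier (Grenoble) \textbf{67} (2017), 1613--1670.

\bibitem{MiS} I. Mian and S. Siddique, \emph{A machine-checked proof that Gardam's $\widetilde{A}_2$
lattice does not have unique products}, arXiv:2609.22380.

\bibitem{NR} G. Niblo and L. Reeves, \emph{Groups acting on CAT(0) cube complexes}, Geom. Topol.
\textbf{1} (1997), 1--7.

\bibitem{NS} P. P. Nielsen and L. Soelberg, \emph{Small sets without unique products in torsion-free
groups}, J. Algebra Appl. \textbf{23} (2024).

\bibitem{OAI} OpenAI, \emph{A torsion-free group algebra that is not directly finite}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{Promislow} S. D. Promislow, \emph{A simple example of a torsion-free, non unique product
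group}, Bull. London Math. Soc. \textbf{20} (1988), 302--304.

\bibitem{Radu} N. Radu, \emph{New simple lattices in products of trees and their projections}, Canad.
J. Math. \textbf{72} (2020), 1624--1690.

\bibitem{RS} E. Rips and Y. Segev, \emph{Torsion-free group without unique product property},
J. Algebra \textbf{108} (1987), 116--126.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem{Steenbock} M. Steenbock, \emph{Rips--Segev torsion-free groups without the unique product
property}, J. Algebra \textbf{438} (2015), 337--378.

\bibitem{Wise} D. T. Wise, \emph{Complete square complexes}, Comment. Math. Helv. \textbf{82} (2007),
683--724.

\end{thebibliography}

\end{document}
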